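# A framework with arbitrary spin and exact minimal lengths for isotropic generalized uncertainty principles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Generalized uncertainty principles (GUP) are meant to build a minimal length into quantum mechanics. The existing framework for isotropic GUP models is spinless, rests on an ansatz, and does not say which of its models have a minimal length. Here we derive the most general isotropic position operator for any spin and answer that question. In any dimension, with or without isotropy, the minimal uncertainty of a coordinate is $\pi\hbar/T_*$, where $T_*$ is the longest lifetime of the flow that the coordinate generates in momentum space. This corrects the current rule, which reads the minimal length off the one-dimensional reduction. For spinless isotropic models we also give necessary and sufficient conditions for a minimal length in a plane and in space. We find the exact range of the axial and spatial lengths allowed by a given one-dimensional reduction, and show that only Snyder's model makes them equal and nonzero. Finally, we apply the results to known proposals and to experimental bounds.

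## I. Introduction

Arguments that combine gravity with quantum mechanics have long suggested that positions cannot be resolved below some length [1,2]. Since the works of Snyder [3], Maggiore [4], and Kempf, Mangano and Mann (KMM) [5], this idea has often been modeled by a deformed algebra,

$$[x_i,p_j]=i\hbar f_{ij}(\mathbf p),\qquad [p_i,p_j]=0. \tag{1}$$

The one-dimensional case is well understood. If $[x,p]=i\hbar\mathcal F(|p|)$ for $|p|<P\le\infty$, the smallest position uncertainty is [6–8]

$$\ell_0=\frac{\pi\hbar}{2\rho_m},\qquad \rho_m=\int_0^P\frac{dp}{\mathcal F(p)}. \tag{2}$$

For three dimensions, Gomes [9] collected the isotropic proposals in a common framework, the iGUP framework, in which

$$f_{ij}=f(p)\,\delta_{ij}+g(p)\,p_ip_j,\qquad \mathcal F=f+gp^2, \tag{3}$$

with $p=|\mathbf p|$. The function $\mathcal F$ is the *one-dimensional reduction* of the model. Gomes showed that each reduction has infinitely many extensions, at most one of them with commuting coordinates. Three matters remain unsettled.

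- The operators of [9] are spinless and come from an ansatz restricted by dimensional analysis. They do not cover Maggiore's algebra at nonzero spin [4,10].
- Reference [9] leaves open which $f$ and $g$ give a minimal length. The most general later answer we know is that of Bosso, Petruzziello and Wagner [11,12], who conclude that the minimal uncertainty of a coordinate is $\ell_0$ for noncommutative models too. Their argument uses states concentrated at zero transverse momentum, and such states give only an upper bound.
- Simultaneous localization along several axes has been solved for commuting coordinates [6] and studied in particular noncommutative models [13,14]. We know of no general criterion.

This work has two aims. The first is to derive the framework for every spin without an ansatz, with the result (5)–(6). The second is to compute its minimal lengths. The answers are (14) and (16) for one axis, and (18) and (21) for a plane and for space. They show that the rule of [11] can fail in the strongest way: some extensions of the KMM commutator $[x,p]=i\hbar(1+\beta p^2)$ allow a coordinate to be arbitrarily sharp.

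Section II contains the construction and the general results. Section III treats specific proposals, Sec. IV discusses experimental bounds, and Sec. V concludes.

## II. Construction of the framework

States are square-integrable $\mathbb C^N$-valued functions on an open set $M$ of momentum space, and $p_i$ acts by multiplication. Let $\mathcal D$ be the space of smooth states with compact support in $M$. We require that

- (i) each $x_i$ is symmetric on $\mathcal D$ and maps $\mathcal D$ into itself;
- (ii) $[x_i,p_j]$ commutes with the momenta and with all constant $N\times N$ matrices, so that it depends on neither position nor spin.

For isotropic models we take $M=\{0<p<P\}\subset\mathbb R^3$ and $N=2s+1$, with dimensionless spin matrices $\mathbf S$. The origin is removed to admit terms odd in $p$. We then add that

- (iii) under the usual rotations, parity and time reversal, $\mathbf x$ is a vector, is odd, and is even, respectively.

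The minimal lengths along an axis, in a plane and in space are defined by

$$\ell_k^2=\inf_{\psi\in\mathcal D,\ \|\psi\|=1}\ \frac1k\sum_{i=1}^k(\Delta x_i)^2,\qquad k=1,2,3. \tag{4}$$

The infimum is unchanged if $\mathcal D$ is closed in the graph norm of the operators involved. This is the Dirichlet choice of physical states made in [6,8,11].

### A. Position and momentum operators

We first show that a linear map $K:\mathcal D\to\mathcal D$ commuting with all $p_j$ is multiplication by a smooth matrix function. Suppose $\psi(\mathbf q)=0$. Taylor's formula, multiplied by a cutoff equal to one on the support of $\psi$, gives $\psi=\sum_j(p_j-q_j)\psi_j$ with $\psi_j\in\mathcal D$. Hence $(K\psi)(\mathbf q)=0$. So for any $\psi$, the value $(K\psi)(\mathbf q)$ depends only on $\psi(\mathbf q)$. Applying $K$ to states that are constant near $\mathbf q$ shows that the resulting matrix is smooth.

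By (i) and (ii), it follows that (1) holds with smooth real scalar functions $f_{ij}$. Put $V_i=\sum_j f_{ij}\,\partial/\partial p_j$. The operator $i\hbar(V_i+\frac12\operatorname{div}V_i)$ is symmetric and satisfies (1). Its difference from $x_i$ is therefore symmetric and commutes with the momenta. In any dimension, then,

$$x_i=i\hbar\left(V_i+\tfrac12\operatorname{div}V_i\right)+A_i(\mathbf p), \tag{5}$$

with $A_i$ smooth Hermitian matrices.

We now impose (iii). Covariance under rotations and parity gives (3). The first term of (5) then satisfies (iii), and so must $\mathbf A$. It suffices to find $\mathbf A$ at $\mathbf p=p\,\mathbf e_3$.

Rotations about the third axis make $A_3$ diagonal and make $A_+=A_1+iA_2$ raise $S_3$ by one unit. Let $Y=e^{-i\pi S_2}$, a real matrix, and let $\epsilon=(-1,1,-1)$. The half-turn about the second axis, parity and time reversal give

$$YA_i(-\mathbf p)Y^{-1}=\epsilon_iA_i(\mathbf p),\qquad A_i(-\mathbf p)=-A_i(\mathbf p),\qquad Y\overline{A_i(-\mathbf p)}\,Y^{-1}=A_i(\mathbf p).$$

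The first and third relations imply $\overline{A_i}=\epsilon_iA_i$. Thus $A_3$ is both real and imaginary, so it vanishes. Also $A_+$ is imaginary, so

$$A_+=iS_+C(S_3+\tfrac12),$$

where $C$ is a real function on the $2s$ points $-s+\frac12,\dots,s-\frac12$.

The first two relations imply $YA_+Y^{-1}=A_+^\dagger$. Since $YS_+Y^{-1}=-S_-$ and $YS_3Y^{-1}=-S_3$, this says that $C$ is even. A basis of the even functions on those points is formed by the polynomials $(\mu+\frac12)^{2j}+(\mu-\frac12)^{2j}$, with $j$ an integer and $0\le j<s$. They are the functions $C(\mu)$ of the anticommutators $\{(\mathbf n\cdot\mathbf S)^{2j},\mathbf n\times\mathbf S\}$, where $\mathbf n=\mathbf p/p$. Each of these anticommutators is Hermitian and satisfies (iii).

In summary, *the operators satisfying (i)–(iii) are exactly those given by (3) and (5) with*

$$\mathbf A=\frac\hbar2\sum_{0\le j<s}\kappa_j(p)\,\big\{(\mathbf n\cdot\mathbf S)^{2j},\ \mathbf n\times\mathbf S\big\}, \tag{6}$$

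*where $f$, $g$ and $\kappa_j$ are arbitrary smooth real functions on $(0,P)$.* For $s=0$ we have $\mathbf A=0$ and recover the operators of [9], without assuming power series. Spin $s$ adds $\lceil s\rceil$ free functions.

### B. Commutators

From now on, isotropic models are taken to be *regular*: $f$ and $\mathcal F$ are smooth and positive on $[0,P)$ and equal one at $p=0$. The power series of [9] are regular on any ball where they converge and $f_{ij}$ is positive definite. Define

$$\rho=\int_0^p\frac{dp'}{\mathcal F},\qquad r=p\,\exp\int_0^p\Big(\frac f{\mathcal F}-1\Big)\frac{dp'}{p'},\qquad w=\frac fp. \tag{7}$$

With a dot denoting $d/d\rho$, we have $\dot r=wr>0$. So $r$ increases from $0$ to some $R\le\infty$ as $\rho$ goes from $0$ to $\rho_m$.

Write $\Omega(r)=\dot r$ and $\mathbf u=r\mathbf n$, and let $\nabla^S$ be the gradient on the unit sphere. Then $V_i=n_i\partial_\rho+w\nabla_i^S=\Omega\,\partial/\partial u_i$. The variable $\mathbf u$ is the diagonalizing momentum of [11]. After a unitary rescaling of the wave function,

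$$x_i=i\hbar\,\Omega(r)\frac{\partial}{\partial u_i}+A_i,\qquad \|\psi\|^2=\int|\psi|^2\,\frac{d^3u}{\Omega}. \tag{8}$$

Models with the same *profile* $r(\rho)$ on the same interval differ, apart from $\mathbf A$, only by a redefinition of $|\mathbf p|$.

Noncommutativity is measured by

$$U=\frac{\ddot r}{r}=\dot w+w^2=\frac{\mathcal Ff'}{p}-fg, \tag{9}$$

because $[V_i,V_j]=U\,(u_i\partial_{u_j}-u_j\partial_{u_i})$.

To see the effect of spin, take $\mathbf A=\hbar\kappa\,\mathbf n\times\mathbf S$, which is the general case for $s\le1$. Split $\mathbf S$ into parts parallel and perpendicular to $\mathbf n$. Using $\nabla^S\times(\mathbf n\times\mathbf S)=-\mathbf S_\perp-2\mathbf S_\parallel$ and $\mathbf A\times\mathbf A=i\hbar^2\kappa^2\mathbf S_\parallel$, we get

$$[x_i,x_j]=-i\hbar\sum_k\varepsilon_{ijk}\Big[U\mathbf L+\hbar(\dot\kappa+w\kappa)\,\mathbf S_\perp+\hbar(2w\kappa-\kappa^2)\,\mathbf S_\parallel\Big]_k, \tag{10}$$

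where $\mathbf L$ is the orbital angular momentum. For $s=0$ this agrees with [9].

### C. Minimal length along one axis

The argument here uses only (5), so it holds in any dimension and without isotropy or regularity. Fix a unit vector $\mathbf e$, and let $x$, $V$ and $A$ be the components along it. Let $\Phi_t$ be the flow of $V$ in $M$. The trajectory through $\mathbf p$ exists on a maximal interval $I_{\mathbf p}$. We call its length $T(\mathbf p)\in(0,\infty]$ the *lifetime*, and set $T_*=\sup T$.

Let $D_t(\mathbf p)$ be the Jacobian of $\Phi_t$. Let $G_t(\mathbf p)$ be the unitary matrix solving $i\hbar\,\partial_tG_t=G_tA(\Phi_t\mathbf p)$ with $G_0=1$. For $t\in I_{\mathbf p}$ define

$$(W_t\psi)(\mathbf p)=D_t(\mathbf p)^{1/2}\,G_t(\mathbf p)\,\psi(\Phi_t\mathbf p).$$

Differentiation and the group law of the flow give

$$i\hbar\,\partial_tW_t\psi=W_t\,x\psi=x\,W_t\psi. \tag{11}$$

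*Lower bound.* Take a normalized $\psi\in\mathcal D$, put $a=\langle x\rangle$, and let $M_0=\{T<\infty\}$. A trajectory in $M_0$ leaves every compact subset of $M$ at both ends. Hence $t\mapsto e^{iat/\hbar}(W_t\psi)(\mathbf p)$ has compact support in $I_{\mathbf p}$. Wirtinger's inequality states that $\int|\chi'|^2\ge(\pi/T)^2\int|\chi|^2$ for such functions, with optimal constant. Together with (11) it gives

$$\int_{I_{\mathbf p}}D_t\,\big|(x-a)\psi\big|^2(\Phi_t\mathbf p)\,dt\ \ge\ \frac{\pi^2\hbar^2}{T^2}\int_{I_{\mathbf p}}D_t\,|\psi|^2(\Phi_t\mathbf p)\,dt. \tag{12}$$

For any measurable $H\ge0$,

$$\int_{M_0}\frac{d\mathbf p}{T(\mathbf p)}\int_{I_{\mathbf p}}D_t\,H(\Phi_t\mathbf p)\,dt=\int_{M_0}H(\mathbf q)\,d\mathbf q .$$

To check this, substitute $\mathbf q=\Phi_t\mathbf p$ at fixed $t$. The substitution preserves $T$ and turns the condition $t\in I_{\mathbf p}$ into $-t\in I_{\mathbf q}$. The $t$ integral then cancels the factor $1/T$.

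Dividing (12) by $T$ and integrating over $M_0$, we obtain the uncertainty relation

$$(\Delta x)^2\ \ge\ \pi^2\hbar^2\,\big\langle T^{-2}\big\rangle. \tag{13}$$

Averaging a one-dimensional inequality over trajectories is the method used for geodesic flows by Croke [15] and by Prandi, Rizzi and Seri [16].

*Upper bound.* Fix $0<\tau<T_*$. There is an open ball in $M$ whose points all flow for the time interval $[0,\tau]$. Take a normalized $\psi_0\in\mathcal D$ supported in it. The states $\psi_t=W_{-t}\psi_0$, extended by zero, belong to $\mathcal D$ for $0\le t\le\tau$. They have unit norm and obey $x\psi_t=-i\hbar\,\partial_t\psi_t$.

For real nonzero $\chi\in C_c^\infty(0,\tau)$ and $a\in\mathbb R$, define $\Psi_a=\int\chi(t)\,e^{-iat/\hbar}\psi_t\,dt\in\mathcal D$. Integration by parts gives

$$(x-a)\Psi_a=i\hbar\int\chi'(t)\,e^{-iat/\hbar}\psi_t\,dt .$$

By Plancherel's theorem,

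$$\int\|\Psi_a\|^2\,da=2\pi\hbar\int\chi^2dt,\qquad \int\|(x-a)\Psi_a\|^2\,da=2\pi\hbar^3\int\chi'^2dt .$$

So for some $a$ the state $\Psi_a$ is nonzero and, once normalized, has $(\Delta x)^2\le\hbar^2\int\chi'^2/\int\chi^2$. The infimum of the right-hand side over $\chi$ is $(\pi\hbar/\tau)^2$. Now let $\tau\to T_*$.

We conclude that *for every model satisfying (i) and (ii), in any dimension and for any spin,*

$$\inf\Delta x=\frac{\pi\hbar}{T_*}. \tag{14}$$

*A minimal length along $\mathbf e$ exists if and only if the lifetimes are bounded.*

For an isotropic model, (8) shows that the trajectories are straight lines in $\mathbf u$-space, traversed with speed $\Omega$. A line at distance $b\in(0,R)$ from the origin has lifetime

$$T(b)=2\int_0^{\sqrt{R^2-b^2}}\frac{dz}{\Omega(\sqrt{b^2+z^2})}=2\int_{\rho_b}^{\rho_m}\frac{d\rho}{\sqrt{1-b^2/r^2}}, \tag{15}$$

where $r(\rho_b)=b$. Since $T(b)\ge2(\rho_m-\rho_b)$, the supremum over $b>0$ is at least $T(0)\equiv2\rho_m$. The axis itself therefore does not affect $T_*$. In terms of the original functions,

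$$\ell_1=\frac{\pi\hbar}{2}\left\{\sup_{0<q<P}\int_q^P\frac{dp}{\mathcal F(p)}\left[1-\exp\Big(-2\int_q^p\frac{f(p')\,dp'}{p'\mathcal F(p')}\Big)\right]^{-1/2}\right\}^{-1}. \tag{16}$$

This answers the question left open in [9]. The quantity $T(b)/2$ is the largest wave number of [11] at transverse momentum $b$. The formula $\ell_1=\ell_0$ proposed there is correct exactly when $T_*=T(0)$.

### D. Minimal lengths in a plane and in space

For $0\le c<R$, put $R_c=\sqrt{R^2-c^2}$ and $\Omega_c(y)=\Omega(\sqrt{c^2+y^2})$. For $k=2,3$ define

$$\lambda_k(c)=\inf_\phi\ \frac{\int_0^{R_c}\phi'^2\,\Omega_c\,y^{k-1}\,dy}{\int_0^{R_c}\phi^2\,\Omega_c^{-1}\,y^{k-1}\,dy}, \tag{17}$$

over nonzero real Lipschitz functions that vanish near the upper endpoint. The infimum is the same over $C_c^\infty(0,R_c)$. Indeed, a cutoff rising logarithmically between $y=\varepsilon^2$ and $y=\varepsilon$ has vanishing cost as $\varepsilon\to0$, and the result can be mollified.

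Take a normalized $\psi\in\mathcal D$ and put $a_i=\langle x_i\rangle$. Since $A_i-a_i$ is Hermitian, (8) gives

$$\hbar V_i|\psi|^2=2\operatorname{Im}\big[\psi^\dagger(x_i-a_i)\psi\big].$$

Hence $\hbar\big|V_i|\psi|\big|\le|(x_i-a_i)\psi|$ almost everywhere, which is the diamagnetic inequality [17]. Therefore

$$\sum_{i\le k}(\Delta x_i)^2\ \ge\ \hbar^2\int\Omega\sum_{i\le k}\big(\partial_{u_i}|\psi|\big)^2\,d^3u .$$

For $k=3$, let $\phi(y)$ be the root mean square of $|\psi|$ over the sphere $r=y$. For $k=2$, use instead the circle of radius $y$ in each plane $u_3=\pm c$. This averaging preserves the norm. By the Cauchy–Schwarz inequality, $\phi'^2$ is at most the mean of $(\partial_y|\psi|)^2$. The right-hand side above is thus at least $\hbar^2\lambda_3(0)$ for $k=3$, and at least $\hbar^2\inf_c\lambda_2(c)$ for $k=2$.

If $\mathbf A=0$, these values are approached by real states, for which $\langle x_i\rangle=0$. For $k=3$ take $\psi=\phi(r)$. For $k=2$ take $\psi=\phi(y)\chi(u_3)$, with $\chi^2$ concentrating at $c$. So *for spinless models*

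$$2\ell_2^2=\hbar^2\inf_{0\le c<R}\lambda_2(c),\qquad 3\ell_3^2=\hbar^2\lambda_3(0), \tag{18}$$

*and for any spin the right-hand sides are lower bounds.*

At $c=0$ the quotient in (17) equals $\int r^{k-1}\dot\phi^2d\rho\big/\int r^{k-1}\phi^2d\rho$. Setting $v=r\phi$ for $k=3$ and integrating by parts gives

$$\lambda_3(0)=\inf_{v\in C_c^\infty(0,\rho_m)}\frac{\int(\dot v^2+Uv^2)\,d\rho}{\int v^2\,d\rho}. \tag{19}$$

This is a Schrödinger problem whose potential is the coefficient of $\mathbf L$ in (10).

To decide when these infima are positive we use Muckenhoupt's theorem [18]. Let $m_1$ and $m_2$ be positive continuous weights on $(0,Z)$, with $Z\le\infty$. Let $C$ be the least constant such that

$$\int_0^Z\Big(\int_y^ZH\Big)^2m_1\,dy\le C\int_0^ZH^2m_2\,dy\quad\text{for all measurable }H\ge0 .$$

Then $B\le C\le4B$, infinite values included, where

$$B=\sup_{0<\sigma<Z}\int_0^\sigma m_1\,dy\int_\sigma^Z\frac{dy}{m_2}.$$

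For the weights in (17) we have $C=1/\lambda_k(c)$. One inequality follows by taking $H=|\phi'|$. The other follows by taking $\phi=\int_y^ZH$ for bounded, compactly supported $H$, and then using monotone convergence. Changing the variable to $\rho$, we are led to define

$$B_2=\sup_{0\le\rho_c<\sigma<\rho_m}\int_{\rho_c}^\sigma r\,d\rho\int_\sigma^{\rho_m}\frac{r\,d\rho}{r^2-r(\rho_c)^2},\qquad B_3=\sup_{0<\sigma<\rho_m}\int_0^\sigma r^2d\rho\int_\sigma^{\rho_m}\frac{d\rho}{r^2}. \tag{20}$$

We conclude that *a spinless model has $\ell_k>0$ if and only if $B_k<\infty$, and*

$$\frac{\hbar}{2\sqrt{kB_k}}\le\ell_k\le\frac{\hbar}{\sqrt{kB_k}},\qquad k=2,3. \tag{21}$$

The lower bound holds for every spin.

For explicit calculations we will use one more identity. For smooth $h$ on $[0,\rho_m)$ and $\phi$ admissible in (17) at $c=0$, integration by parts gives

$$\int r^{k-1}\dot\phi^2\,d\rho=\int r^{k-1}\Big\{(\dot\phi+h\phi)^2+\big[\dot h+(k-1)wh-h^2\big]\phi^2\Big\}d\rho. \tag{22}$$

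### E. Relations among the minimal lengths

Averaging (4) over the coordinate axes and planes gives $\ell_1\le\ell_2\le\ell_3$. From $T_*\ge2\rho_m$ we get $\ell_1\le\ell_0$. To go further, suppose $\rho_m<\infty$ and $\mathbf A=0$.

Let $\phi_n\in C_c^\infty(0,\rho_m)$ satisfy $\int r^2\phi_n^2\,d\rho=1$ and $E_n\equiv\int r^2\dot\phi_n^2\,d\rho\to\lambda\equiv\lambda_3(0)$. Since $r$ increases,

$$r^2\phi_n^2\le r^2E_n\int_\rho^{\rho_m}\frac{d\rho'}{r^2}\le\rho_mE_n .$$

The $\phi_n$ are also equicontinuous on compact subintervals. A subsequence therefore converges locally uniformly to some $\phi$, and $\int r^2\phi^2d\rho=1$ by dominated convergence.

The form $Q(\phi)=\int r^2(\dot\phi^2-\lambda\phi^2)\,d\rho$ is nonnegative, and $Q(\phi_n)\to0$. By the Cauchy–Schwarz inequality, $Q(\phi_n,\chi)\to0$ for every test function $\chi$. Thus $\phi$ is a nonzero solution of $\frac{d}{d\rho}(r^2\dot\phi)=-\lambda r^2\phi$, and its zeros are isolated.

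Apply (22) to $\phi_n$ with $k=3$, $h=\nu\tan\nu\rho$ and $\nu=\pi/(2\rho_m)$. Since $\dot h-h^2=\nu^2$, Fatou's lemma gives

$$\lambda\ge\nu^2+2\int wh\,r^2\phi^2\,d\rho>\nu^2 .$$

A spin term leaves $\ell_1$ unchanged and cannot lower $\ell_3$. Hence, *for every regular model and every spin,*

$$\ell_1\le\ell_2\le\ell_3,\qquad \ell_1\le\ell_0\le\sqrt3\,\ell_3, \tag{23}$$

*and the last inequality is strict when $\ell_0>0$.*

If $U\ge0$, then $\Omega$ is nondecreasing by (9), so (15) gives $T(b)\le T(0)$. Also, (19) gives $\lambda_3(0)\ge(\pi/\rho_m)^2$. Therefore

$$U\ge0\quad\Longrightarrow\quad \ell_1=\ell_0,\qquad \ell_3\ge\frac{2}{\sqrt3}\,\ell_0. \tag{24}$$

The rule of [11] thus holds for this class of models.

We next ask when a particle can be localized as well in space as along one axis. The tool is the Abel inversion of (15). Insert (15) below, exchange the integrals, and use

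$$\int_y^r\frac{db}{b\sqrt{(b^2-y^2)(r^2-b^2)}}=\frac{\pi}{2ry}.$$

The result, for $0<y<R$ and $r(\rho_y)=y$, is

$$\rho_m-\rho_y=\frac1\pi\int_y^R\frac{y\,T(b)\,db}{b\sqrt{b^2-y^2}}. \tag{25}$$

So when $\rho_m<\infty$ the lifetimes determine the whole profile.

Suppose now that a spinless model has $\ell_1=\ell_3>0$. Then $\rho_m<\infty$. The spherically symmetric states built from $\phi_n$ have

$$(\Delta x_1)^2=\frac{\hbar^2E_n}{3}\ \longrightarrow\ \Big(\frac{\pi\hbar}{T_*}\Big)^2 .$$

By (13) and Fatou's lemma, $\langle T^{-2}\rangle\le T_*^{-2}$ in the limiting state $\phi$. Since $T\le T_*$ and $\phi\ne0$ almost everywhere, $T(b)=T_*$ for almost every $b$. Equation (25) becomes

$$\rho_m-\rho_y=\frac{T_*}{\pi}\arccos\frac yR .$$

The left-hand side is not constant, so $R<\infty$. Using $r(0)=0$ and $\dot r(0)=1$, we find

$$r=R\sin(\rho/R),\qquad \rho_m=\pi R/2. \tag{26}$$

This is the profile of Snyder's model $f=1$, $g=R^{-2}$, $P=\infty$. Conversely, (26) gives $T(b)=\pi R$ and $U=-R^{-2}$, so $\ell_1=\ell_3=\hbar/R$ by (14) and (19).

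We conclude that *up to a redefinition of $|\mathbf p|$, Snyder's is the only regular spinless model with $\ell_1=\ell_3>0$.* This is a counterpart of Croke's characterization of the hemisphere [15], for flows that need not be geodesic.

### F. Three-dimensional extensions of one-dimensional models

We now show that the bounds (23) by $\ell_0$ cannot be improved for any reduction. Fix $\mathcal F$ and $P$, and take $s=0$. Every smooth profile on $[0,\rho_m)$ with $r(0)=0$, $\dot r(0)=1$ and $\dot r>0$ defines a regular extension through $f=p\,\dot r/r$.

First let $\rho_m<\infty$. Consider $r_a=(e^{a\rho}-1)/a$ for real $a$, with $r_0=\rho$. As $a'\to a$, both $r_{a'}/r_a$ and $w_{a'}/w_a$ tend to one uniformly on $(0,\rho_m)$. The first ratio shows that $\ell_3$ is continuous in $a$. The second does the same for $\ell_1$, because in (15)

$$1-\frac{b^2}{r^2}=1-\exp\Big(-2\int_{\rho_b}^\rho w\,d\rho'\Big),$$

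and $1-e^{-\gamma z}\le\gamma(1-e^{-z})$ for $\gamma\ge1$ and $z\ge0$. Three values of $a$ then fix the ranges.

- At $a=0$ we have $U=0$, so $\ell_1=\ell_0$.
- As $a\to-\infty$, $|a|\,r_a\to1$ boundedly. The lifetime at $\rho_b=\rho_m/2$ diverges, so $\ell_1\to0$. The trial function $\cos\nu\rho$, which is a limit of admissible ones, together with (23) gives $\sqrt3\,\ell_3\to\ell_0$.
- As $a\to+\infty$, we use $w_a\ge a$. Then (22) with $h=a$ gives $\lambda_3(0)\ge a^2$, so $\ell_3\to\infty$.

The value $\ell_1=0$ is attained by the profile of the model (29) below, with its scale chosen to match $\rho_m$.

Next let $\rho_m=\infty$. Then $\ell_1=0$ by (23). The profile $r=\sinh(a\rho)/a$ has $U=a^2$, so $3\ell_3^2=\hbar^2a^2$ by (19).

In summary, *over the regular spinless extensions of any fixed reduction, $\ell_1$ and $\ell_3$ take exactly the following values:*

$$\begin{aligned}\ell_0>0:&\qquad \ell_1\in[0,\ell_0],&&\ell_3\in(\ell_0/\sqrt3,\infty);\\ \ell_0=0:&\qquad \ell_1=0,&&\ell_3\in[0,\infty).\end{aligned} \tag{27}$$

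Reference [9] observed that a reduction does not fix its extension. Equation (27) says precisely how much it fixes of each of these lengths.

## III. Connection to specific GUP proposals

We apply the results to representative models, taking each commutator as exact. Spin is zero unless stated otherwise.

### A. Commutative GUPs

Here $U=0$, so $r=\rho$ and $\Omega=1$. This gives $f=p/\rho$, the unique commutative extension found in [9]. Equations (14) and (18) reduce to Dirichlet problems on an interval, a disc and a ball. They reproduce the values of Detournay, Gabriel and Spindel [6], listed in Table I.

### B. Kempf's GUP

Let $f=1+\beta p^2$, $g=\beta'$ and $P=\infty$ [13]. Assume $\beta\ge0$ and $\beta+\beta'\ge0$, not both zero, and put $\theta=k\beta+\beta'$. With $a_i=\langle x_i\rangle$, expanding $\sum_{i\le k}\|(x_i-a_i+i\hbar\theta p_i)\psi\|^2\ge0$ gives

$$\sum_{i\le k}(\Delta x_i)^2\ge\hbar^2\theta\Big\langle k+k\beta p^2+(\beta'-\theta)\sum_{i\le k}p_i^2\Big\rangle\ge k\hbar^2\theta .$$

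For $k=1$ this is sharp, because $\ell_1\le\ell_0=\hbar\sqrt{\beta+\beta'}$.

For $k=2,3$, take $h=\theta p$ in (22). The square bracket there equals $k\theta$. With $\phi=\chi\phi_0$ and $\phi_0=\exp(-\int_0^\rho h)$, the remaining term is $\int m\,(d\chi/dp)^2dp$, where

$$m=\mathcal Fr^{k-1}\phi_0^2,\qquad \frac{d\ln m}{dp}=(k-1)\frac{1-\beta p^2}{p\,\mathcal F}.$$

The function $m$ is bounded at large $p$. If $\chi$ falls linearly from one to zero between $\Lambda$ and $2\Lambda$, the remaining term is $O(1/\Lambda)$. Hence

$$\ell_k=\hbar\sqrt{k\beta+\beta'},\qquad k=1,2,3. \tag{28}$$

The expressions for $k=1$ and $k=3$ are familiar [12,13] and serve as checks. The value $\hbar\sqrt{3\beta}$ quoted in [9] for KMM's model is $\ell_3$. The single-axis infimum for that model is $\hbar\sqrt\beta$, even among states with all variances finite, a point left undecided in [14].

The case $\beta'=-\beta$ has the undeformed reduction $\mathcal F=1$, and yet $\ell_3=\hbar\sqrt{2\beta}$.

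### C. Power-law GUPs

Let $f=(1+\beta p^2)^\xi$ and $g=0$, so that $\mathbf u=\mathbf p$. We take $P=\infty$ for $\beta>0$ and $P=(-\beta)^{-1/2}$ for $\beta<0$. With $\zeta=\sqrt{1+\beta c^2}$ we have $\Omega_c(y)=\zeta^{2\xi}\,\Omega(y/\zeta)$. Rescaling (15) and (17) gives

$$T(c)=\zeta^{1-2\xi}\,T(0),\qquad \lambda_2(c)=\zeta^{4\xi-2}\,\lambda_2(0).$$

Now choose

$$f=(1+\beta p^2)^\xi,\qquad \beta<0,\qquad \tfrac12<\xi<1. \tag{29}$$

Then $\rho_m<\infty$, so $\ell_0>0$ and, by (23), $\ell_3>0$. But $\zeta\to0$ as $c\to R$, so $\ell_1=\ell_2=0$. This is a counterexample to $\ell_1=\ell_0$.

Bounded momentum is not the cause. Take $\beta>0$, $P=\infty$, and

$$\mathcal F=1+\beta p^2,\qquad f=\frac1{1+\beta p^2}.$$

The reduction is KMM's, with $\ell_0=\hbar\sqrt\beta$. The square bracket in (16) is at most $1/(2\beta^2q^4)$. The outer integral is therefore at least $\sqrt2\,\beta q^2\int_q^\infty dp/\mathcal F$, which diverges as $q\to\infty$. Again $\ell_1=0$.

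### D. Maggiore's GUP

This is the case $\xi=\frac12$ with $\beta>0$ [4,10], for which $U=\beta$. Choosing $\kappa=(f-1)/p$ makes all three coefficients in (10) equal to $\beta$, so

$$[x_i,x_j]=-i\hbar\beta\sum_k\varepsilon_{ijk}(L_k+\hbar S_k).$$

Maggiore's algebra thus belongs to the framework for every spin. Its position operator has the form of Foldy's boost generator [19].

Here $\rho_m=\infty$, so $\ell_1=0$, as found in [11]. The other two lengths do not vanish. By the scaling above, $\lambda_2(c)=\lambda_2(0)$. Also $w=\sqrt\beta\coth(\sqrt\beta\rho)\ge\sqrt\beta$. Equation (22) with $h=(k-1)\sqrt\beta/2$ then gives $\lambda_k(0)\ge(k-1)^2\beta/4$. The trial functions $e^{-h\rho}\chi(\rho/\Lambda)$, with $\chi\in C_c^\infty(1,2)$ and $\Lambda\to\infty$, show that this bound is sharp. Therefore

$$(\Delta x_1)^2+(\Delta x_2)^2\ge\frac{\hbar^2\beta}{4},\qquad \sum_{i=1}^3(\Delta x_i)^2\ge\hbar^2\beta. \tag{30}$$

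Both inequalities hold for every spin and are optimal for spin zero. The constants are the spectral gaps of the hyperbolic plane and hyperbolic space [20]. The dual effect, a floor for momentum uncertainty in hyperbolic position space, is discussed in [21]. So Maggiore's model does limit localization once two coordinates are considered together.

### E. Pedram's and Ali-Das-Vagenas's GUPs

Pedram's model [22] has $f=1/(1-\beta p^2)$ and $g=0$, so $U>0$. By (24), $\ell_1=3\pi\hbar\sqrt\beta/4$, in agreement with [11], and $\ell_3\ge\sqrt3\,\pi\hbar\sqrt\beta/2$.

The model of Ali, Das and Vagenas [23] has $f=1-\alpha p+\alpha^2p^2$ and $\mathcal F=1-2\alpha p+4\alpha^2p^2$, with $\alpha>0$. Here $U$ changes sign, so (24) does not apply. However, $\rho_m=2\pi/(3\sqrt3\,\alpha)$ and $w\ge\alpha$, so

$$T_*\le2\int_0^{\rho_m}\frac{d\rho}{\sqrt{1-e^{-2\alpha\rho}}}<\infty .$$

Hence $0<\ell_1\le3\sqrt3\,\hbar\alpha/4$.

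**Table I.** Minimal lengths of spinless models, divided by $\hbar$. Here $j_0$ is the first zero of the Bessel function $J_0$.

| Model | $\ell_0$ | $\ell_1$ | $\ell_2$ | $\ell_3$ |
|---|---|---|---|---|
| Commutative | $\pi/(2\rho_m)$ | $\pi/(2\rho_m)$ | $j_0/(\sqrt2\rho_m)$ | $\pi/(\sqrt3\rho_m)$ |
| Kempf | $\sqrt{\beta+\beta'}$ | $\sqrt{\beta+\beta'}$ | $\sqrt{2\beta+\beta'}$ | $\sqrt{3\beta+\beta'}$ |
| Snyder | $\sqrt{\beta'}$ | $\sqrt{\beta'}$ | $\sqrt{\beta'}$ | $\sqrt{\beta'}$ |
| Maggiore | $0$ | $0$ | $\sqrt{\beta/8}$ | $\sqrt{\beta/3}$ |
| Eq. (29) | $\sqrt{-\pi\beta}\;\Gamma(\frac32-\xi)/\Gamma(1-\xi)$ | $0$ | $0$ | positive |

Together with ordinary quantum mechanics, these models realize all four patterns of vanishing allowed by $\ell_1\le\ell_2\le\ell_3$.

## IV. Translating bounds into minimal lengths

Many of the limits compiled in [9] come from effectively one-dimensional systems and constrain only $\mathcal F$. Suppose $\mathcal F=1+\beta p^2$ at all momenta, and suppose an experiment gives $0\le\beta<\beta_0\ell_P^2/\hbar^2$, where $\ell_P$ is the Planck length. Equations (23) and (27) have three consequences.

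- The bound $\ell_1<\sqrt{\beta_0}\,\ell_P$ holds for every regular extension and every spin. For example, the limit $\beta_0<5.2\times10^6$ of [24] gives $\ell_1<2.3\times10^3\,\ell_P$, subject to the assumption on composite bodies discussed in [9].
- No upper bound on $\ell_3$ follows, however small $\beta_0$ is. Within Kempf's family, an upper bound on $\ell_3$ requires a limit on $3\beta+\beta'$, whereas the reduction contains only $\beta+\beta'$.
- Measuring a coefficient $\beta>0$ in $\mathcal F$ would imply $\ell_3>\hbar\sqrt{\beta/3}$ for every regular extension and every spin. It would not imply $\ell_1>0$.

## V. Conclusions

We derived the iGUP framework from symmetry and domain requirements and extended it to every spin. We then determined which models have a minimal length. Along one axis, the answer is the lifetime formula (14), which also covers anisotropic models in any dimension. In a plane and in space, the answer for regular spinless models is given exactly by (18), with the explicit criterion (21).

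These lengths are distinct quantities. The one-dimensional reduction bounds the axial length from above and the spatial length from below, and (27) shows that neither bound can be improved. In particular, the one-dimensional rule of [11] holds when $U\ge0$ but fails in general.

The results have two limitations. When the spin term (6) is nonzero, we obtained only lower bounds for $\ell_2$ and $\ell_3$, so $B_k<\infty$ is then proved to be sufficient but not necessary. The results on joint localization also assume isotropy and a positive definite $f_{ij}$. Both cases remain open.

## References

[1] C. A. Mead, Phys. Rev. **135**, B849 (1964).

[2] S. Hossenfelder, Living Rev. Relativ. **16**, 2 (2013).

[3] H. S. Snyder, Phys. Rev. **71**, 38 (1947).

[4] M. Maggiore, Phys. Lett. B **319**, 83 (1993), arXiv:hep-th/9309034.

[5] A. Kempf, G. Mangano and R. B. Mann, Phys. Rev. D **52**, 1108 (1995), arXiv:hep-th/9412167.

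[6] S. Detournay, C. Gabriel and Ph. Spindel, Phys. Rev. D **66**, 125004 (2002), arXiv:hep-th/0210128.

[7] T. Masłowski, A. Nowicki and V. M. Tkachuk, "Deformed Heisenberg algebra and minimal length," arXiv:1201.5545.

[8] K. Abdelkhalek, W. Chemissany, L. Fiedler, G. Mangano and R. Schwonnek, "Optimal uncertainty relations in a modified Heisenberg algebra," arXiv:1607.00081.

[9] A. H. Gomes, "A framework for nonrelativistic isotropic models based on generalized uncertainty principles," arXiv:2202.02044.

[10] M. Fadel and M. Maggiore, "Revisiting the algebraic structure of the generalized uncertainty principle," arXiv:2112.09034.

[11] P. Bosso, L. Petruzziello and F. Wagner, "The minimal length: a cut-off in disguise?," arXiv:2302.04564.

[12] P. Bosso, G. G. Luciano, L. Petruzziello and F. Wagner, "30 years in: Quo vadis generalized uncertainty principle?," arXiv:2305.16193.

[13] A. Kempf, J. Phys. A **30**, 2093 (1997).

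[14] S. Segreto and G. Montani, "$n$-dimensional non-commutative GUP quantization and application to the Bianchi I model," arXiv:2401.17113.

[15] C. B. Croke, Ann. Sci. Éc. Norm. Supér. (4) **13**, 419 (1980).

[16] D. Prandi, L. Rizzi and M. Seri, J. Differential Geom. **111**, 339 (2019), arXiv:1509.05415.

[17] E. H. Lieb and M. Loss, *Analysis*, 2nd ed. (American Mathematical Society, 2001).

[18] B. Muckenhoupt, "Hardy's inequality with weights," Studia Math. **44**, 31 (1972).

[19] L. L. Foldy, Phys. Rev. **102**, 568 (1956).

[20] H. P. McKean, J. Differential Geom. **4**, 359 (1970).

[21] T. Schürmann, "The extended uncertainty principle from a projector-valued measurement perspective," arXiv:2501.05713.

[22] P. Pedram, "A higher order GUP with minimal length uncertainty and maximal momentum II: Applications," arXiv:1210.5334.

[23] A. F. Ali, S. Das and E. C. Vagenas, Phys. Lett. B **678**, 497 (2009).

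[24] P. A. Bushev *et al.*, Phys. Rev. D **100**, 066020 (2019).
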